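\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}
\title[Minimal Disks and Urysohn Width]{Minimal Disks and the Urysohn Width of Manifolds with Positive Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gromov's conjectured bound for the Urysohn $1$-width under positive isotropic curvature, in every dimension $n\geq4$, with a constant that also depends on an upper curvature bound. Examples of Chow and Wang show that this dependence is necessary. We also obtain a linear isoperimetric inequality for stable minimal disks and a lower bound for the injectivity radius of the universal cover.
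\end{abstract}

\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n\geq4$, and $\widetilde M$ is its universal cover. Given $\sigma>0$, we call $(M,g)$ \emph{$\sigma$-PIC} if all orthonormal four-frames satisfy
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq\sigma .
\]
We extend $g$ and $R$ complex multilinearly, and a complex vector $V$ is \emph{isotropic} if $g(V,V)=0$. The Urysohn $1$-width $\UW_1(X)$ of a metric space $X$ is the infimum of all $w$ such that some continuous map from $X$ to a graph has all its fibers of diameter at most $w$. Our main result is the following.

\begin{theorem}\label{thm:width}
Let $(M,g)$ be a complete $\sigma$-PIC manifold of dimension $n\geq4$ with sectional curvature at most $\Lambda$. Then
\[
\UW_1(\widetilde M)\leq C(n,\Lambda/\sigma)\,\sigma^{-1/2}.
\]
\end{theorem}

Nothing is assumed about the volume, the diameter or the injectivity radius. If $n\geq5$, it suffices to bound the scalar curvature from above. Indeed, in these dimensions a curvature tensor with nonnegative isotropic curvature and zero scalar curvature vanishes, so $|R|\leq C(n)\scal$.

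The motivation comes from two quantitative conjectures; see \cite[\S3(b)]{Gromov} and \cite[Conjectures 1.2 and 1.3]{CW2}.

\begin{conjecture}[Gromov; Gromov and Schoen]\label{conj}
Let $(M,g)$ be $\sigma$-PIC.
\begin{enumerate}
\item[(a)] If $M$ is closed, then $\UW_1(\widetilde M)\leq C(n)\sigma^{-1/2}$.
\item[(b)] If $M$ is complete, then every compact stable minimal disk in $M$ has intrinsic inradius at most $C(n)\sigma^{-1/2}$.
\end{enumerate}
\end{conjecture}

Chow and Wang \cite{CW2} recently disproved both statements, using $4$-PIC metrics on $S^n$. Hence the dependence on $\Lambda$ in Theorem \ref{thm:width} cannot be removed. In their examples the curvature becomes unbounded as the width grows. Theorem \ref{thm:width} says that this is the only way in which (a) can fail. In place of (b), we prove an area estimate.

\begin{theorem}\label{thm:disk}
Let $(M,g)$ be a $\sigma$-PIC manifold of dimension $n\geq4$ with sectional curvature at most $\Lambda$. If a compact stable branched minimal disk in $M$ has area $A$ and boundary length $L$, then
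\[
A\leq C(\Lambda/\sigma)\,\sigma^{-1/2}L .
\]
\end{theorem}

This gives an estimate of Klingenberg type. In dimension three, under positive Ricci curvature, such an estimate is due to Burago and Toponogov \cite{BuT}.

\begin{corollary}\label{cor:inj}
Under the assumptions of Theorem \ref{thm:width}, we have $\inj(\widetilde M)\geq c(\Lambda/\sigma)\,\sigma^{-1/2}$, where $c(\Lambda/\sigma)>0$.
\end{corollary}

Our starting point is the observation of Chow and Wang \cite{CW1} that on $S^2$ the bilinear products of holomorphic sections are constant, so that isotropy is a single quadratic equation. They used it to raise the Micallef--Moore index bound \cite{MM} to the sharp value $n-3$. We use the observation twice. On a disk, we apply it to the holomorphic sections with real boundary values studied by Fraser \cite{Fraser02}, and this leads to Theorem \ref{thm:disk}. On spheres, we apply the sharp index bound to a conformally weighted metric, and find that spheres of dimension at most $n-2$ can be contracted within a controlled distance. The full range up to $n-2$ is essential, because loops are linked by $(n-2)$-cycles. To pass from small cycles to large ones we use the codimension-two width theorem for positive scalar curvature \cite{OpenAI}. The final linking argument follows Gromov--Lawson \cite{GL} and Chodosh--Li--Liokumovich \cite{CLL}. Thus Theorem \ref{thm:width} depends on the recent preprints \cite{CW1,OpenAI}, while Theorem \ref{thm:disk} and Corollary \ref{cor:inj} do not. The constant in Theorem \ref{thm:width} comes from a compactness argument and is not effective.

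We close with some related results. Ricci flow has led to the topological classification of closed manifolds with positive isotropic curvature; see \cite{Brendle,BT} and the references there. For a single closed manifold, finiteness of $\UW_1(\widetilde M)$ amounts to virtual freeness of $\pi_1(M)$ (compare \cite{RW}), so the new content of Theorem \ref{thm:width} in that case is the uniform constant. Huang \cite{Huang} classified open $\sigma$-PIC manifolds of dimension $n\geq12$ with bounded curvature and a lower bound on the injectivity radius. By Corollary \ref{cor:inj}, the last hypothesis is automatic in the simply connected case. Earlier metric estimates include the systole bound for stable tori of Fraser--Schoen \cite{FS} and the bandwidth estimates of Chow--Zhu \cite{CZ}.

\subsection*{Disclosure of AI tools.}
This manuscript, including its proofs, was produced by an AI system.

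\section{Proof of Theorem \ref{thm:disk}}
Averaging the curvature assumption over the two signs of $e_4$ gives $R_{1313}+R_{1414}+R_{2323}+R_{2424}\geq\sigma$. It follows that $\sec\geq-3\Lambda$ and $\scal\geq n(n-1)\sigma/4$. After rescaling, we assume for the rest of the paper that $|\sec|\leq1$. In particular $\sigma\leq4$.

Let $D$ be the closed unit disk, and let $f:D\to M$ be a non-constant conformal harmonic map which is smooth up to the boundary. We assume that $f$ is stable, that is, the second variation of area is nonnegative for normal fields supported away from $\partial D$ and from the branch points. By passing to slightly smaller disks, we may assume that there are no branch points on $\partial D$.

We write $f^*g=\lambda(dx^2+dy^2)$. Gradients, the Laplacian, the area element $dA$, the Gauss curvature $K$ and the distance $d$ from $\partial D$ all refer to this metric. The Gauss equation gives $|\mathrm{II}|^2\leq2(1-K)$, where $\mathrm{II}$ is the second fundamental form.

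Since $f_z$ is a holomorphic section of $f^*(T^{\mathbb C}M)$, the tangent bundle and the normal bundle $N$ extend smoothly across the branch points. A section $V$ of $N^{\mathbb C}$ is holomorphic if $\nabla^\perp_{\bar z}V=0$. Here $N$ has rank $n-2\geq2$.

\begin{proposition}\label{prop:sections}
Let $D'\subset D$ be a finite disjoint union of smoothly bounded closed disks. There are isotropic holomorphic sections $V,V'$ of $N^{\mathbb C}$ over $D'$ such that $|V|\,|V'|\geq1$ on $D'$ and $|V|=|V'|=1$ on $\partial D'$.
\end{proposition}

\begin{proof}
We may assume that $D'$ is connected. Let $\mathscr H$ be the real vector space of holomorphic sections of $N^{\mathbb C}$ which are real along $\partial D'$. This boundary condition has Maslov index zero, because $N$ is a real bundle over all of $D'$. The Riemann--Roch theorem \cite[Theorem C.1.10]{MS} therefore gives $\dim_{\mathbb R}\mathscr H\geq n-2$.

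For $W,W'\in\mathscr H$, the function $g(W,W')$ is holomorphic and real on $\partial D'$, so it is a real constant. If $g(W,W)=0$, then $W$ vanishes on $\partial D'$ and hence everywhere. Thus $g$ is an inner product on $\mathscr H$. Choose an orthonormal pair $W_1,W_2$, and put $V=(W_1+iW_2)/\sqrt2$ and $V'=(W_1-iW_2)/\sqrt2$. These sections are isotropic and have unit length on $\partial D'$. Moreover $|V|\,|V'|\geq|g(V,V')|=1$.
\end{proof}

Let $V$ be either of these sections, and put $\varphi=\log|V|^2$. This is a smooth function on $D'$ which vanishes on $\partial D'$. We need two inequalities for it.

First, the complex form of the stability inequality \cite{MWo,Fraser03} implies
\[
\int R(f_z,s,f_{\bar z},\bar s)\,dx\,dy\leq\int|\nabla^\perp_{\bar z}s|^2\,dx\,dy
\]
for compactly supported sections $s$ of $N^{\mathbb C}$. The branch points play no role here, since they have zero capacity. If $s$ is isotropic, the integrand on the left is at least $\sigma\lambda|s|^2/8$. Taking $s=UV$, we obtain
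\begin{equation}\label{eq:stab}
\frac\sigma2\int_{D'}U^2e^\varphi\,dA\leq\int_{D'}|\nabla U|^2e^\varphi\,dA
\end{equation}
for all real Lipschitz functions $U$ vanishing on $\partial D'$.

Second, the Bochner formula for a holomorphic section gives $\Delta\varphi\geq-2|R^\perp|$. The Ricci equation and Berger's inequality give $|R^\perp|\leq\frac43+|\mathrm{II}|^2$. Hence, with $\mu=4(2-K)\,dA$,
\begin{equation}\label{eq:sub}
\int_{D'}\langle\nabla\psi,\nabla\varphi\rangle\,dA\leq\int_{D'}\psi\,d\mu
\end{equation}
for all Lipschitz functions $\psi\geq0$ vanishing on $\partial D'$.

We now show that \eqref{eq:stab} fails if $L/A$ is very small. The difficulty is that the weight $e^\varphi$ may be large in the region where we cut off.

\medskip
\noindent\textit{Step 1. Choice of scales.}
Put $\delta=\sigma/2000$ and fix an integer $J\geq1/\delta$. We define $r_0>r_1>\dots>r_J$, depending only on $\sigma$, as follows. Set $r_0=\delta$. Given $r_j$, choose $S_j>0$ and $\theta_j\in(0,e^{-1})$ with
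\begin{equation}\label{eq:scales}
e^{-S_j/2}\leq\delta r_j,\qquad\frac5{\log(1/\theta_j)}\leq\frac{\delta^2}{S_j+1},
\end{equation}
and set $r_{j+1}=\theta_j^2r_j/4$. We claim that $A\leq L/r_J$.

Suppose instead that $L<r_JA$. Proposition \ref{prop:parallel} in the appendix gives
\begin{equation}\label{eq:collar}
\Area\{d<t\}\leq\tfrac32At^2\quad\text{for }t\geq r_J,\qquad\mu\{d\geq r_J\}\leq12A .
\end{equation}
If $r_J\leq a<b$ and $\log(b/a)\geq1$, integration by parts yields
\[
\int_{\{a<d<b\}}d^{-2}\,dA\leq\tfrac32A+3A\log(b/a)\leq5A\log(b/a).
\]
So the logarithmic cutoff between $\{d=a\}$ and $\{d=b\}$ has Dirichlet integral at most $5A/\log(b/a)$.

By \eqref{eq:collar}, there is some $j<J$ with
\begin{equation}\label{eq:pigeon}
\mu\{r_{j+1}\leq d<r_j\}\leq12\delta A .
\end{equation}
We write $r=r_j$, $r'=r_{j+1}$, $S=S_j$ and $\theta=\theta_j$.

Choose a smooth compact domain in $\{d>r'\}$ whose interior contains $\{d\geq2r'\}$, and fill in its holes. The result is a finite disjoint union $D'$ of disks. The set $\{d<r'\}$ is connected and contains $\partial D$, so $D'\subset\{d\geq r'\}$. We apply Proposition \ref{prop:sections} to $D'$. Since $\Area\{d\geq r\}\geq A/2$, we may assume, after exchanging $V$ and $V'$, that
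\[
Q:=\int_{D'}e^\varphi\,dA\geq A/4 .
\]
Finally, we choose three functions of $d$ with values in $[0,1]$:
\begin{itemize}
\item $u$ is the logarithmic cutoff equal to $0$ for $d\leq2r'$ and to $1$ for $d\geq\theta r/2$;
\item $\zeta$ is the logarithmic cutoff equal to $1$ for $d\leq\theta r/2$ and to $0$ for $d\geq r/2$;
\item $\xi$ is the linear cutoff equal to $1$ for $d\leq r/2$ and to $0$ for $d\geq r$.
\end{itemize}
By \eqref{eq:scales}, both $u$ and $\zeta$ have Dirichlet integral at most $\delta^2A/(S+1)$. Also $|\nabla\xi|\leq2/r$.

\medskip
\noindent\textit{Step 2. An energy estimate near $\partial D'$.}
Let $G=\{0<\varphi<1\}\cap\{d<\theta r/2\}$. We claim that
\begin{equation}\label{eq:flux}
\int_G|\nabla\varphi|^2\,dA\leq80\,\delta Q .
\end{equation}
Applying \eqref{eq:sub} to $\min\{\varphi_+,S+1\}$ and to $(e^{-S}-e^{-\varphi})_+$, we get
\begin{equation}\label{eq:levels}
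\begin{aligned}
\int_{\{0<\varphi<S+1\}}|\nabla\varphi|^2\,dA&\leq12(S+1)A,\\
\int_{\{\varphi>S\}}e^{-\varphi}|\nabla\varphi|^2\,dA&\leq12e^{-S}A .
\end{aligned}
\end{equation}
Now put $\beta=\min\{(\varphi-S)_+,1\}$ and
\[
\psi=\min\big\{\varphi_+,\ \max\{\zeta,\xi\beta\}\big\}.
\]
Then $0\leq\psi\leq1$, and $\psi$ vanishes on $\partial D'$ and on $\{d\geq r\}$. By \eqref{eq:pigeon}, $\int\psi\,d\mu\leq12\delta A$.

On $G$ we have $\psi=\varphi$. Almost everywhere, $\nabla\psi$ equals $\nabla\varphi_+$ or $\nabla(\xi\beta)$, except on the set where $\xi\beta<\zeta<\varphi_+$, on which it equals $\nabla\zeta$. At points of this set with $\nabla\zeta\neq0$ we have $\xi=1$, hence $\beta<1$ and $0<\varphi<S+1$. Since $\beta$ is a nondecreasing function of $\varphi$, we conclude that almost everywhere
\[
\langle\nabla\psi,\nabla\varphi\rangle\geq\mathbf 1_G|\nabla\varphi|^2-\mathbf 1_{\{0<\varphi<S+1\}}|\nabla\zeta|\,|\nabla\varphi|-\mathbf 1_{\{\varphi>S\}}|\nabla\xi|\,|\nabla\varphi| .
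\]
We insert this in \eqref{eq:sub} and use the Cauchy--Schwarz inequality together with \eqref{eq:levels} and \eqref{eq:scales}. The result is
\[
\int_G|\nabla\varphi|^2\,dA\leq12\delta A+\sqrt{12}\,\delta A+\frac2r\sqrt{12e^{-S}AQ}\leq16\delta A+7\delta\sqrt{AQ}.
\]
As $A\leq4Q$, this proves \eqref{eq:flux}.

\medskip
\noindent\textit{Step 3. The test function.}
Let $U=\max\{u,\min\{\varphi_+,1\}\}$. This function vanishes on $\partial D'$ and equals $1$ outside the set $E=\{\varphi<1\}\cap\{d<\theta r/2\}$. On $E$ we have $e^\varphi\leq e$ and $|\nabla U|^2\leq|\nabla u|^2+\mathbf 1_G|\nabla\varphi|^2$. Therefore
\[
\int_{D'}|\nabla U|^2e^\varphi\,dA\leq e\,(\delta^2A+80\delta Q)\leq250\,\delta Q .
\]
On the other hand, \eqref{eq:collar} gives
\[
\int_{D'}U^2e^\varphi\,dA\geq Q-\tfrac32e\,\delta^2A\geq Q/2 .
\]
Now \eqref{eq:stab} yields $\sigma\leq1000\,\delta=\sigma/2$. This contradiction proves Theorem \ref{thm:disk}. \qed

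\section{Proof of Corollary \ref{cor:inj}}
We first construct closed manifolds in which minimal surfaces of bounded area can be confined. The construction is used again in the next section.

\begin{proposition}\label{prop:barrier}
Let $(M,g)$ be $\sigma$-PIC with $|\sec|\leq1$, and let $\rho:M\to[0,\infty)$ be a smooth proper function with $|\nabla\rho|+|\nabla^2\rho|\leq C_1$. There is a constant $C_2=C_2(C_1)$, and for each $\eta\in(0,1)$ a constant $T_\eta=T_\eta(\sigma,C_1)$, with the following property.

Given $R_0,T>0$, put $R=R_0+T_\eta$. Then there are a compact domain $\Omega$ with $\{\rho\leq R+T\}\subset\Omega\subset\{\rho\leq R+T+4\}$ and a closed Riemannian manifold $(X,\hat g)$ containing $\Omega$ as a retract, such that:
\begin{enumerate}
\item[(i)] $\hat g=g$ on $\{\rho\leq R_0\}$, and $\hat g=\eta^{-2}g$ on $\{R\leq\rho\leq R+T\}$;
\item[(ii)] on $X_{\rm in}=\{\rho<R+T\}$, we have $\hat g\geq g$, and $\hat g$ is $\frac12\sigma\eta^2$-PIC with $|\sec_{\hat g}|\leq2$;
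\item[(iii)] on $X_{\rm out}=X\setminus\{\rho\leq R\}$, we have $\sec_{\hat g}\leq C_2\eta^2$.
\end{enumerate}
Sets defined by $\rho$ are understood here as subsets of $\Omega$.
\end{proposition}

\begin{proof}
Let $v>0$. For the metric $v^{-2}g$, the sectional and isotropic curvatures associated with a $g$-orthonormal frame are, respectively,
\begin{gather*}
v^2R_{1212}+v\sum_{a=1}^2\nabla^2v(e_a,e_a)-|\nabla v|^2,\\
v^2(R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234})+2v\sum_{a=1}^4\nabla^2v(e_a,e_a)-4|\nabla v|^2 .
\end{gather*}
Fix a smooth nondecreasing function $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $0<\eta'<\eta$, define
\[
v=\begin{cases}\eta^{\chi((\rho-R_0)/T_\eta)}&\text{if }\rho\leq R+T,\\ \eta-(\eta-\eta')\,\chi(\rho-R-T)&\text{if }\rho\geq R+T.\end{cases}
\]
On $\{\rho\leq R+T\}$ we have $\eta\leq v\leq1$, and $(|\nabla v|+|\nabla^2v|)/v$ is as small as we like once $T_\eta$ is large. So $v^{-2}g$ satisfies (i) and (ii). On $\{\rho\geq R\}$ we have $v+|\nabla v|+|\nabla^2v|\leq C(C_1)\eta$, whatever the value of $\eta'$. So $v^{-2}g$ satisfies the bound in (iii) there, with some $C_2\geq1$.

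Let $\Omega$ be the sublevel set of $\rho$ at a regular value in $(R+T+3,R+T+4)$, and let $X$ be its double. Folding retracts $X$ onto $\Omega$. Choose a smooth metric $g_X$ on $X$ which agrees with $g$ on $\{\rho\leq R+T+2\}$. Extend $v$ to $X$ by the constant $\eta'$, and put $\hat g=v^{-2}g_X$. If $\eta'$ is so small that $(\eta')^2|\sec_{g_X}|\leq\eta^2$, then (iii) holds on all of $X_{\rm out}$.
\end{proof}

From now on, $\mathscr M$ denotes the class of complete, simply connected, $\sigma$-PIC manifolds of dimension $n$ with $|\sec|\leq1$.

\begin{proposition}\label{prop:plateau}
Let $M\in\mathscr M$. Every smooth Jordan curve $\gamma$ in $M$ bounds a stable branched minimal disk. This disk satisfies
\begin{equation}\label{eq:GB}
\int_DK\,dA\geq2\pi-\int_\gamma|\kappa|,
\end{equation}
where $\kappa$ is the curvature vector of $\gamma$.
\end{proposition}

\begin{proof}
In a closed manifold, a null-homotopic smooth Jordan curve bounds a disk of least area \cite{Morrey}. This disk is smooth up to the boundary, and \eqref{eq:GB} follows from the Gauss--Bonnet formula with branch points \cite{HH,Kaul}.

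Suppose now that $M$ is noncompact. Since its curvature is bounded, $M$ carries a function $\rho$ as in Proposition \ref{prop:barrier}; see \cite{Tam}. Fix a smooth disk spanning $\gamma$. Let $a$ be its area, and assume that it lies in $\{\rho<r\}$. Choose $\eta$ with $C_2\eta^2a<1$, and apply Proposition \ref{prop:barrier} with $R_0=r+T$, where $T$ is large. By (ii) and Theorem \ref{thm:disk}, stable disks in $X_{\rm in}$ satisfy $A\leq C_3L$, with $C_3$ independent of $T$. Let $f:D\to X$ be a least area disk spanning $\gamma$. Its area is at most $a$. It suffices to show that $f(D)\subset\{\rho\leq R_0\}$.

By the coarea formula, $\rho\circ f$ has regular values $t_1\in(r,r+T/2)$ and $t_2\in(R,R+T/2)$ whose level sets have length at most $\ell=3C_1a/T$. These level sets consist of finitely many circles. We take $T$ so large that $2C_3\ell<1$ and $C_1\ell<T/2$.

Let $D_0$ be the subdisk bounded by one of these circles. We call $D_0$ \emph{thin} if all its points are within distance $\ell$ of $\partial D_0$. By Proposition \ref{prop:parallel}(c), $D_0$ is thin whenever $\int_{D_0}K_+\,dA\leq\pi$. A thin disk is mapped into $X_{\rm in}$. Conversely, if $f(D_0)\subset X_{\rm in}$, then $\int_{D_0}K_+\,dA\leq2C_3\operatorname{length}(\partial D_0)<1$, so $D_0$ is thin.

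We show that the disks of level $t_2$ are thin, by induction starting from the innermost ones. Let $D_0$ be such a disk, and remove from it the maximal smaller disks of level $t_2$. These are thin by induction. The remaining region is connected, so it is mapped either into $\{\rho\leq t_2\}$ or into $X_{\rm out}$. In the first case $f(D_0)\subset X_{\rm in}$. In the second case
\[
\int_{D_0}K_+\,dA\leq C_2\eta^2a+2C_3\ell<2 .
\]
Either way, $D_0$ is thin.

It follows that $f(D)\subset X_{\rm in}$. Hence the disks of level $t_1$ are thin as well, and $\rho\circ f\leq t_1+C_1\ell<R_0$.
\end{proof}

We can now prove Corollary \ref{cor:inj}. Let $M\in\mathscr M$, and suppose that $\inj(p)<\pi$ at some point $p$. The conjugate radius is at least $\pi$, so there is a simple geodesic loop at $p$ of length $2\inj(p)$. Rounding its corner gives a smooth Jordan curve with length at most $3\inj(p)$ and total curvature at most $3\pi/2$. Since $K\leq1$, the disk of Proposition \ref{prop:plateau} has area at least $\pi/2$. Theorem \ref{thm:disk} then gives $\pi/2\leq3C\inj(p)$. \qed

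\section{Proof of Theorem \ref{thm:width}}
We must bound $\UW_1(M)$ uniformly for $M\in\mathscr M$. In this section, constants depend only on $n$, $\sigma$ and the parameters indicated. We use the following three results.

\begin{enumerate}
\item[(A)] (\cite[Theorem 1]{CW1}.) In an $n$-manifold with positive isotropic curvature, $n\geq4$, the Morse index of a non-constant harmonic two-sphere is at least $n-3$. Completeness is not required.
\item[(B)] (\cite{SU,MM}; see also \cite[Chapter VII]{SY}.) Let $X$ be a closed Riemannian manifold and $k\geq2$. Suppose that a smooth $a$-Lipschitz map $\phi:S^k\to X$ is not null-homotopic. Then $X$ contains a non-constant harmonic two-sphere with Morse index at most $k-2$ and area at most $4\pi(1+a^2)$.
\item[(C)] (\cite{OpenAI}.) A complete connected $n$-manifold without boundary, with $n\geq4$ and $\scal\geq1$, admits a continuous map to a simplicial complex of dimension at most $n-2$ whose fibers have diameter at most $C(n)$.
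\end{enumerate}

The area bound in (B) is usually not recorded, but it is part of the construction. The min-max for the $\alpha$-energy $\int(1+|du|^2)^\alpha$ is taken over the homotopy class of the family
\[
x\mapsto\phi\big(\sqrt{1-|t|^2}\,x,\ t\big),\qquad x\in S^2,\quad t\in\overline B{}^{k-2}.
\]
On this family the $\alpha$-energy is at most $4\pi(1+2a^2)^\alpha$. The harmonic sphere is a limit, possibly after rescaling the domain, of the resulting critical points as $\alpha\to1$.

By Corollary \ref{cor:inj}, all $M\in\mathscr M$ satisfy $\inj(M)\geq i_0$ for a constant $i_0\in(0,1]$. The monotonicity formula therefore provides $c_0>0$ with the following property. If a compact branched minimal surface in $M$ passes through $x$ and its boundary avoids $B(x,i_0/2)$, then its area in this ball is at least $c_0$.

\begin{proposition}\label{prop:spheres}
Let $M\in\mathscr M$ and $1\leq k\leq n-2$. Every smooth $a$-Lipschitz map $\phi:S^k\to B(p,r)$ is null-homotopic in $B(p,s)$, where $s=s(r,a)$.
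\end{proposition}

\begin{proof}
If $k=1$, we perturb $\phi$ to a Jordan curve. By Proposition \ref{prop:plateau} and Theorem \ref{thm:disk}, this curve bounds a branched minimal disk of area at most $C(a+1)$. By monotonicity, the disk lies in a ball of controlled radius about $p$.

Let $k\geq2$. Choose a maximal $i_0/4$-separated set $\{x_j\}$ in $M$. Let $\beta_j$ be a fixed smooth cutoff of the distance to $x_j$, equal to $1$ on $B(x_j,i_0/4)$ and supported in $B(x_j,i_0/2)$. Put
\[
\rho=\frac{\sum_j\operatorname{dist}(p,x_j)\,\beta_j}{\sum_j\beta_j}.
\]
Then $|\rho-\operatorname{dist}(p,\cdot)|\leq1$. Volume comparison and Hessian comparison give $|\nabla\rho|+|\nabla^2\rho|\leq C_1$. Choose $\eta$ so small that
\[
C_2\eta^2(1+a^2)<1\qquad\text{and}\qquad c_0\eta^{-2}>4\pi(1+a^2),
\]
and apply Proposition \ref{prop:barrier} with $R_0=r+1$ and $T=6$. Then $\Omega\subset B(p,R+12)$, and $\phi$ is $a$-Lipschitz with respect to $\hat g$.

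Suppose that $\phi$ is not null-homotopic in $\Omega$. Since $\Omega$ is a retract of $X$, it is not null-homotopic in $X$ either. By (B), there is a non-constant harmonic sphere $f$ in $(X,\hat g)$ with index at most $n-4$ and area at most $4\pi(1+a^2)$. By (A), $f$ does not lie in $X_{\rm in}$. It does not lie in $X_{\rm out}$ either, since the Gauss--Bonnet formula would then force its area to be at least $4\pi/(C_2\eta^2)$.

Hence $f$ passes through a point $x$ with $\rho(x)=R+3$. On the $g$-ball $B(x,i_0/2)$ we have $\hat g=\eta^{-2}g$. By monotonicity, the area of $f$ is at least $c_0\eta^{-2}$, a contradiction.
\end{proof}

From here on, homology has coefficients in $\mathbb Z/2$ and is reduced in degree zero.

\begin{proposition}\label{prop:local}
For each $r>0$ there is $r'>r$ such that, for all $M\in\mathscr M$, $p\in M$ and $0\leq j\leq n-2$, the map $H_j(B(p,r))\to H_j(B(p,r'))$ is zero.
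\end{proposition}

\begin{proof}
Balls are connected, so we may assume $j\geq1$. If the assertion fails, there are $r$, $j$ and a sequence $(M_i,p_i)$ for which the maps $H_j(B(p_i,r))\to H_j(B(p_i,i))$ are nonzero. By the Cheeger--Gromov compactness theorem \cite[Chapter 11]{Petersen}, a subsequence converges in the pointed $C^{1,\alpha}$ sense to a complete manifold $(Y,p)$. Let $\Phi_i$ be the corresponding embeddings of exhausting open subsets of $Y$ into $M_i$.

Let $\phi:S^k\to Y$ be smooth, with $1\leq k\leq n-2$. The maps $\Phi_i\circ\phi$ have bounded Lipschitz constants and stay within bounded distance of $p_i$. By Proposition \ref{prop:spheres}, they are null-homotopic in balls of a fixed radius about $p_i$. For large $i$ these balls lie in the image of $\Phi_i$, so $\phi$ is null-homotopic in $Y$. Thus $Y$ is $(n-2)$-connected, and $H_j(Y)=0$.

Choose a smooth compact domain $Z\supset B(p,r+1)$. The group $H_j(Z)$ is finite, so it maps to zero in $H_j(B(p,s))$ for some $s$. For large $i$, the inclusion $B(p_i,r)\subset B(p_i,s+1)$ factors through the inclusion $Z\subset B(p,s)$. This is a contradiction.
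\end{proof}

\begin{proposition}\label{prop:fill}
There is a constant $b>0$ such that, for every $M\in\mathscr M$, every simplicial $(n-2)$-cycle $z$ in a triangulation of $M$ bounds a singular chain in the $b$-neighborhood of its support.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:local}, $H_{n-2}(M)=0$. So $z=\partial c$, where $c$ is an $(n-1)$-chain in a finite subcomplex $Z$. After rescaling, (C) gives a map from $Z$ to a complex of dimension at most $n-2$ whose fibers have diameter less than a constant $w$. Pulling back a fine cover of the compact image, we obtain a finite open cover $\{U_\alpha\}$ of $Z$ with multiplicity at most $n-1$, by nonempty sets of diameter at most $w$. Its nerve $P$ has dimension at most $n-2$.

Subdivide $Z$ so that the closed star of each vertex $v$ lies in some $U_{\alpha(v)}$. Then $v\mapsto\alpha(v)$ defines a simplicial map $Z\to P$. Let $\pi$ be the induced chain map, and let $\iota$ be the inclusion of the simplicial chains of $Z$ into the singular chains of $M$.

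We construct a chain map $s$ from the simplicial chains of $P$ to the singular chains of $M$. For a vertex $\alpha$, let $s(\alpha)$ be a point of $U_\alpha$. Suppose that $s$ has been defined below dimension $j$, with each simplex sent to a chain within bounded distance of the images of its vertices. If $\tau$ is a $j$-simplex, then $s(\partial\tau)$ is a cycle in a ball of bounded radius. By Proposition \ref{prop:local}, it bounds a chain $s(\tau)$ in a concentric ball of bounded radius.

In the same way we construct, for each $j$-simplex $\tau$ of $Z$ with $j\leq n-2$, a singular $(j+1)$-chain $h(\tau)$ within bounded distance of $\tau$ such that
\[
\partial h(\tau)=\iota(\tau)+s(\pi\tau)+h(\partial\tau).
\]
Indeed, by induction the right-hand side is a $j$-cycle within bounded distance of $\tau$, and Proposition \ref{prop:local} applies because $j\leq n-2$. Both inductions have at most $n$ steps, so all the bounds depend only on $n$ and $\sigma$.

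Since $P$ has no simplices of dimension $n-1$, we have $\pi c=0$. Hence $\pi z=0$, and so $\iota(z)=\partial h(z)$.
\end{proof}

We now finish the proof of Theorem \ref{thm:width}. Let $M\in\mathscr M$ and put $B=b+2$.

We first show that every loop $\gamma$ in $M$ is null-homologous in its $B$-neighborhood. Choose a smooth compact domain $U$ in this neighborhood which contains the $(b+1)$-neighborhood of $\gamma$, and triangulate $M$ so that $U$ is a subcomplex. Suppose that $[\gamma]\neq0$ in $H_1(U)$. By Lefschetz duality, there is a relative $(n-1)$-cycle $c$ in $(U,\partial U)$ whose intersection number with $\gamma$ is $1$. By Proposition \ref{prop:fill}, $\partial c$ bounds a chain $c'$ disjoint from $\gamma$. Then the cycle $c+c'$ has intersection number $1$ with $\gamma$. This is impossible, since $M$ is simply connected.

Next, fix $p\in M$ and write $d_p=\operatorname{dist}(p,\cdot)$. We claim that every component of $\{t<d_p<t+1\}$ has diameter at most $12B$. Suppose that $x$ and $y$ lie in one component and $\operatorname{dist}(x,y)\geq12B$. Then $t>4B$. Let $\gamma$ consist of a minimizing segment from $p$ to $x$, a path from $x$ to $y$ in the component, and a minimizing segment from $y$ to $p$. Consider
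\[
F=(F_1,F_2)=(d_p,d_x):M\to\mathbb R^2,\qquad q=(t-2B,\,5B).
\]
On the first piece of $\gamma$ we have $F_1+F_2<t+1$. On the second we have $F_1>t$. On the third, $F_2\geq7B$ wherever $F_1\geq t-4B$. Thus $F(\gamma)$ has distance greater than $B$ from $q$ in the maximum norm. As $F$ is $1$-Lipschitz for this norm, it maps the $B$-neighborhood of $\gamma$ into $\mathbb R^2\setminus\{q\}$.

The curve $F\circ\gamma$ crosses the line $\{F_1=t-2B\}$ exactly twice: below $q$ on the first piece, and above $q$ on the third. So it has winding number $\pm1$ about $q$. Hence $\gamma$ is not null-homologous in its $B$-neighborhood. This contradiction proves the claim.

Finally, the components of the sets $\{k/2<d_p<k/2+1\}$, for integers $k\geq-1$, form an open cover of $M$ with multiplicity at most two. A subordinate partition of unity defines a map from $M$ to the nerve of this cover, which is a graph. Each fiber lies in one member of the cover. Therefore $\UW_1(M)\leq12B$. \qed

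\appendix
\section{Parallel Curves in a Disk}
Let $D\subset\mathbb C$ be a smoothly bounded closed disk with a metric $\lambda(dx^2+dy^2)$. We assume that $\lambda\geq0$ is smooth and has finitely many zeros, all of them interior. Let $A$ be the area, $L$ the length of $\partial D$, $d$ the distance from $\partial D$, and $K$ the Gauss curvature away from the zeros. The following estimates are consequences of the classical work of Fiala and Hartman.

\begin{proposition}\label{prop:parallel}
For every $r>0$, the following statements hold.
\begin{enumerate}
\item[(a)] If $K\leq1$, then $\Area\{d<r\}\leq Lr+\frac12Ar^2$.
\item[(b)] If $K\leq1$, then $\int_{\{d\geq r\}}(1-K)\,dA\leq A+L/r$.
\item[(c)] We have $\big(2\pi-\int_DK_+\,dA\big)\max d\leq L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We consider two cases.

\textit{Case 1.} Suppose that $\lambda>0$. Let $\ell(r)$ be the length of $\{d=r\}$, and put $r_*=\max d$. The set $\{d\leq t\}$ is connected, so the components of $\{d>t\}$ are disks. The Fiala--Hartman inequality (\cite{Fiala,Hartman}; see also \cite[Chapter 4]{SST}) states that for almost every $r<r_*$,
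\[
\ell(r)\leq L+\int_0^r\Big(\int_{\{d>t\}}K\,dA-2\pi\chi(\{d>t\})\Big)\,dt ,
\]
where $\chi$ is the Euler characteristic. Consequently, for almost every $r>0$,
\[
0\leq\ell(r)\leq L-2\pi\min\{r,r_*\}+\int_D\min\{d,r\}\,K\,dA .
\]
Letting $r\to r_*$ gives (c). If $K\leq1$, then $\ell(r)\leq L+rA$, and (a) follows by integration. Moreover,
\[
\int_D\min\{d,r\}\,(1-K)\,dA\leq L+rA .
\]
By continuity this holds for every $r$, and it implies (b).

\textit{Case 2.} In general, we apply Case 1 to $\lambda_\varepsilon=\lambda+\varepsilon$. Let $\Delta_0$ be the Euclidean Laplacian. Away from the zeros of $\lambda$, the convexity of $t\mapsto\log(e^t+\varepsilon)$ gives
\[
\Delta_0\log\lambda_\varepsilon\geq\frac{\lambda}{\lambda_\varepsilon}\,\Delta_0\log\lambda .
\]
Hence $K_\varepsilon\,dA_\varepsilon\leq K_+\,dA$. In particular, $K\leq1$ implies $K_\varepsilon\leq1$. As $\varepsilon\downarrow0$, we have $d_\varepsilon\downarrow d$, $A_\varepsilon\to A$ and $L_\varepsilon\to L$. So (a) and (c) pass to the limit, and (b) follows from Fatou's lemma.
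\end{proof}

\end{document}
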